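\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Gromov--Hausdorff Distance Between\\
Consecutive Euclidean Balls in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Gromov--Hausdorff distance between Euclidean unit balls of
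consecutive large dimensions. Let $\alpha_n$ be the distance between the
vertex sets of two regular simplices in $\R^n$, with unit edges and
dimensions $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$, that cross
orthogonally at their barycenters.

\smallskip
We show that
\[
 \dgh(\B^n,\B^{n+1})=\frac1{1+\alpha_n}
\]
for $n=1$ and for all sufficiently large $n$. In these dimensions this
answers a question of Adams, Frick, Majhi, and McBride. No exact value was
known for two balls of distinct positive finite dimensions.

\smallskip
The proof constructs correspondences that attain the Borsuk--Ulam lower
bound of Adams and Sharma. The same construction gives
$\dgh(\B^n,\B^{n+d(n)})\to\frac12$ whenever $1\leq d(n)=o(n)$. A simpler
version shows that Dibble's lower bound for the distortion of functions
from the geodesic $n$-sphere to $\R^n$ is sharp for every $n$.
\end{abstract}

\tableofcontents

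\section{Main results and proof strategy}\label{sec:intro}

Let $X$ and $Y$ be metric spaces. The \emph{defect} of two pairs
$(x,y),(x',y')\in X\times Y$ is $|d_X(x,x')-d_Y(y,y')|$. The
\emph{distortion} $\dis(\mathcal R)$ of a relation
$\mathcal R\subseteq X\times Y$ is the supremum of the defects of its
pairs, and functions are identified with their graphs. A relation that
projects onto both factors is a \emph{correspondence}. For compact $X$
and $Y$,
\begin{equation}\label{eq:gh}
 \dgh(X,Y)=\frac12\inf\{\dis(\mathcal R):
 \mathcal R\text{ is a correspondence}\}.
\end{equation}

\paragraph{The consecutive-ball problem.}
Let $\B^n$ be the closed unit ball of $\R^n$ with the Euclidean metric.
Adams, Frick, Majhi and McBride asked for the Gromov--Hausdorff distance
between such balls of different dimensions \cite[Section~8]{AFMM}; see
also \cite[Question~1.1]{AS}. For $n\geq1$, put
\begin{equation}\label{eq:constants}
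 a:=\Bigl\lceil\frac{n+2}2\Bigr\rceil,\quad
 b:=\Bigl\lfloor\frac{n+2}2\Bigr\rfloor,\quad
 \alpha_n:=\sqrt{1-\frac1{2a}-\frac1{2b}},\quad
 \delta_n:=\frac2{1+\alpha_n}.
\end{equation}
Adams and Sharma proved that
\begin{equation}\label{eq:AS}
 \frac1{1+\alpha_n}\leq\dgh(\B^n,\B^m)<1\qquad(1\leq n<m)
\end{equation}
\cite[Theorems~2 and~4]{AS}. Our main theorem says that their lower bound
is the exact value for consecutive balls of large dimension.

\begin{maintheorem}\label{thm:main}
There is an integer $n_0$ such that, for $n=1$ and for every $n\geq n_0$,
\[
 \dgh(\B^n,\B^{n+1})=\frac1{1+\alpha_n}=
 \begin{cases}
 \dfrac{\sqrt{n+2}}{\sqrt{n+2}+\sqrt n},&n\text{ even},\\[4mm]
 \dfrac{\sqrt{(n+1)(n+3)}}{\sqrt{(n+1)(n+3)}+\sqrt{n^2+2n-1}},
 &n\text{ odd}.
 \end{cases}
\]
\end{maintheorem}

In particular, $\dgh(\B^1,\B^2)=\frac23$ and
$\dgh(\B^n,\B^{n+1})=\frac12+\frac1{4n}+O(n^{-2})$.

\paragraph{Nonconsecutive balls and geodesic spheres.}
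The construction also works when the dimensions differ by more than one,
with an error that vanishes in the limit.

\begin{maintheorem}[Sublinear gaps]\label{thm:gap}
If $d(n)\geq1$ and $d(n)=o(n)$, then
\[
 \lim_{n\to\infty}\dgh\bigl(\B^n,\B^{n+d(n)}\bigr)=\frac12.
\]
\end{maintheorem}

The constant $\alpha_n$ appeared earlier in work of Dibble. He proved that
every function from the unit sphere $\Sp^n$, with its geodesic metric, to
$\R^n$ has distortion at least $\pi/(1+\alpha_n)$, and he showed that this
is sharp for $n=1$ \cite[Theorem~1.1 and Section~2]{Dib}.

\begin{maintheorem}[Sharpness of Dibble's bound]\label{thm:geodesic}
For every $n\geq1$, the least distortion of a function from the geodesic
unit sphere $\Sp^n$ to $\R^n$ is $\pi/(1+\alpha_n)$.
\end{maintheorem}

\begin{remark}[Dimensions that remain open]
The threshold $n_0$ can be extracted from the proof, but it is very large
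and we have not tried to reduce it. We do not determine
$\dgh(\B^n,\B^{n+1})$ for $2\leq n<n_0$.
\end{remark}

\paragraph{Context and motivation.}
Unit balls of positive dimension all have the same diameter and trivial
persistent homology, so the usual lower bounds for $\dgh$ do not separate
them. Their mutual distances are a quantitative form of invariance of
dimension, in which the comparison is allowed to be discontinuous.

Much more is known for geodesic spheres. Lim, M\'emoli and Smith \cite{LMS}
obtained Borsuk--Ulam lower bounds and the first sharp constructions.
Harrison and Jeffs \cite{HJ} found the distance from the circle to every
sphere. Kim, Lim and M\'emoli \cite{KLM} recently settled the case of
consecutive spheres with their \emph{anchored--chord correspondence}, which
is the starting point of this paper. Topological lower bounds of this kind
are not always sharp: Lim, M\'emoli and Wang \cite{LMW} showed that the
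Vietoris--Rips coindex bound for spheres can be off by a factor arbitrarily
close to two.

\paragraph{Organization.}
The rest of this section defines the correspondence, outlines the argument,
and reproves the known lower bound. Section~\ref{sec:cone} extends
functions from a sphere to a ball without increasing their distortion.
Section~\ref{sec:previous} compares the construction with earlier ones.
Section~\ref{sec:geometry} establishes the properties of its ingredients,
and Sections~\ref{sec:sphere} and~\ref{sec:return} bound its distortion.
Section~\ref{sec:assembly} treats $n=1$ and proves the three theorems.
Appendix~\ref{app:scalar} contains the scalar inequalities.

\subsection{The anchored two-gain correspondence}\label{sec:definition}

Partition $\{1,\dots,n+2\}$ into sets $I$ and $J$ of sizes $a$ and $b$,
and put
\[
 W:=\Bigl\{u\in\R^{n+2}:\sum_{k\in I}u_k=\sum_{k\in J}u_k=0\Bigr\}.
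\]
Let $P$ be the orthogonal projection onto $W$. We identify $\B^n$ with the
unit ball of $W$. The vectors $Pe_i$, $i\in I$, and $Pe_j$, $j\in J$, are
the vertices of two regular simplices in orthogonal subspaces, and
\begin{equation}\label{eq:cross}
 |Pe_i-Pe_j|=\sqrt2\,\alpha_n\qquad(i\in I,\ j\in J).
\end{equation}

We identify $\B^{n+d}$ with the unit ball of $W\oplus\R^d$ and denote its
boundary, with the Euclidean metric, by $S$. Points of $S$ are written
\[
 x=(u,t),\qquad s:=|u|,\qquad s^2+|t|^2=1.
\]
We write $u=u_+-u_-$ for the decomposition into coordinatewise positive and
negative parts. A prime always marks the value of a quantity at a second
point $x'=(u',t')$, never a derivative.

We treat two settings together.
\begin{itemize}
\item In the \emph{exact setting}, $d=1$ and $\delta:=\delta_n$.
\item In the \emph{asymptotic setting}, $1\leq d=d(n)=o(n)$, and $\delta>1$
is an arbitrary constant.
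\end{itemize}
In both settings $n$ is assumed to be sufficiently large; in particular,
$1<\delta_n\leq\delta$. Every $o(1)$ tends to zero as $n\to\infty$,
uniformly in all points and vectors involved.

\paragraph{The two gains.}
Put $\varepsilon:=10^{-7}$. For $0\leq s\leq1$, define
\[
 \lambda(s):=\frac12\Bigl(s^2-\frac14\Bigr)_+,\qquad
 \ell(s):=
 \begin{cases}
 \frac1{10}(s-\varepsilon)_+,&s\leq2\varepsilon,\\[1mm]
 \min\bigl\{\frac7{10},
 \frac1{10}\bigl(\varepsilon+\log\frac s{2\varepsilon}\bigr)\bigr\},
 &s\geq2\varepsilon.
 \end{cases}
\]
Both functions are continuous and nondecreasing, and
\begin{equation}\label{eq:gains}
 \lambda\leq\tfrac38s^2,\qquad
 \lambda\leq\ell\leq\tfrac7{10},\qquad
 s\,\frac{d\ell}{ds}\leq\tfrac1{10}\ \text{ a.e.},\qquad
 \ell=\tfrac7{10}\ \text{ for }s\geq10^{-3}.
\end{equation}
The \emph{displacement} $g$ applies one gain to the positive coordinates
and the other to the negative ones:
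\[
 \boxed{G(u):=\lambda(s)\,u_+-\ell(s)\,u_-,\qquad g(u):=PG(u).}
\]

\paragraph{The anchors.}
We now define a finite set $\Xi$ of unit vectors of $\R^{n+2}$ with
nonnegative coordinates, called \emph{anchors}. Each anchor $\xi$ has a
\emph{height} $t_\xi\in\R^d$ with $|t_\xi|\leq1$, and each $x\in S$ is
assigned an anchor $\xi(x)$.

In the exact setting, the set $\{s\leq\frac12\}\subset S$ consists of two
\emph{polar caps} of diameter $1$. On the cap where $t>0$, put
$\xi(x):=e_i$, where $i$ maximizes $u_i$ over $I$. On the cap where $t<0$,
put $\xi(x):=e_j$, where $j$ maximizes $u_j$ over $J$. Ties are broken
arbitrarily. The \emph{simplex anchor} $e_k$ has height $1$ if $k\in I$
and height $-1$ if $k\in J$. In the asymptotic setting there are no polar
caps and no simplex anchors.

Put $\eta:=10^{-6}$. Partition the rest of $S$ into \emph{classes}, on each
of which the values of the label
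\[
 \bigl(t,\,s,\,|g(u)|^2\bigr)\in\R^{d+2}
\]
form a set of diameter at most $\eta$. The labels lie in a ball of radius
$2$, so by the usual volume bound $K\leq(1+8/\eta)^{d+2}$ classes suffice.
Put
\[
 q:=\lfloor(n/d)^{1/4}\rfloor,\qquad M:=\lfloor n/q\rfloor;
\]
both tend to infinity. Lemma~\ref{lem:blocks} attaches to each class $q$
pairwise disjoint $M$-element sets of coordinates, called \emph{blocks},
such that blocks of different classes share at most $2M/q$ elements. A
block $T$ gives the \emph{block anchor} $\mathbf 1_T/\sqrt M$. Its height
is the $t$-coordinate of an arbitrarily chosen point of its class. For a
point $x$ in a class, choose a block $T$ of that class with
\begin{equation}\label{eq:fresh}
 \sum_{k\in T}u_k^2\leq\frac1q,
\end{equation}
and put $\xi(x):=\mathbf 1_T/\sqrt M$.

\begin{definition}[Anchored two-gain correspondence]\label{def:R}
Put $r:=\delta_n/\sqrt2$ and define
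\[
 \boxed{F(x):=g(u)+rP\xi(x)\qquad(x\in S).}
\]
For $z\in\B^n$, choose $\xi_z\in\Xi$ maximizing $\ip z{\xi_z}$, and define
the \emph{return map}
\[
 h(z):=\bigl(\tfrac12z,\tfrac1{10}t_{\xi_z}\bigr)\in\B^{n+d}.
\]
Finally, put
\[
 \mathcal R_{n,d}:=
 \underbrace{\{(\sigma x,\sigma F(x)):x\in S,\ 0\leq\sigma\leq1\}}
 _{\text{cone part}}
 \ \cup\
 \underbrace{\{(h(z),z):z\in\B^n\}}_{\text{return part}}.
\]
\end{definition}

\subsection{Why the construction is sharp}\label{sec:strategy}

In the exact setting, $g$ vanishes near the two poles. There $F$ takes its
values in the vertex sets of two crossing simplices with edge length
$\delta_n$. By \eqref{eq:cross}, the distance between these vertex sets is
\begin{equation}\label{eq:pole}
 \alpha_n\delta_n=2-\delta_n.
\end{equation}
This is the equality configuration of the lower bound. We must show that no
larger defect occurs anywhere else.

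The following informal calculation, which is not used later, explains the
two gains. Consider points with $t=0$ in high dimension, where the allowed
defect is close to $1$. Antipodal points with a common anchor have images
at distance $\lambda+\ell$, so we need $\lambda+\ell\geq1$. If two points
have different anchors and each lies in the direction of the other's
anchor, then their distance is about $\sqrt2$, and the distance of their
images is about $1-\sqrt2\lambda$. This calls for
$\lambda\leq\sqrt2-1<\frac12$. A single gain cannot meet both requirements,
but $\lambda=\frac38$ and $\ell=\frac7{10}$ do.

The proof has three steps.
\begin{itemize}
\item On $S$, pairs with a common anchor are controlled by a diameter bound
for $u-g(u)$ (Lemma~\ref{lem:diameter}). Pairs with distinct anchors are
controlled by a quadratic inequality with a fixed margin
(Lemma~\ref{lem:quadratic}), unless both points have $s\leq\frac12$.
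\item For points in opposite polar caps there is no margin. Here the choice
of the largest coordinate gives an estimate with no additive error
(Lemma~\ref{lem:polar}).
\item Proposition~\ref{prop:cone} passes from $S$ to the cone part, and
Section~\ref{sec:return} shows that the return part introduces only
defects of size at most $1$.
\end{itemize}

\subsection{A short proof of the lower bound}

The next proposition is due to Dibble \cite{Dib} for the geodesic metric
and to Adams and Sharma \cite{AS} for the Euclidean metric. We include a
version of their argument for completeness.

\begin{proposition}\label{prop:lower}
Let $n\geq1$. Give $\Sp^n$ either the Euclidean or the geodesic metric, and
let $L\in\{2,\pi\}$ be its diameter. Every function
$f\colon\Sp^n\to\R^n$ satisfies $\dis(f)\geq L/(1+\alpha_n)$.
Consequently, $\dgh(\B^n,\B^m)\geq1/(1+\alpha_n)$ for all $m>n$.
\end{proposition}

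\begin{proof}
We may assume $\Delta:=\dis(f)<\infty$. Triangulate $\Sp^n$ with simplices
of diameter at most $\gamma$, and extend $f$ piecewise linearly from the
vertices. The Borsuk--Ulam theorem gives a point $x$, vertices $x_i$ within
$\gamma$ of $x$, vertices $y_j$ within $\gamma$ of $-x$, and nonnegative
weights with
\[
 \sum_i\mu_if(x_i)=\sum_j\nu_jf(y_j),\qquad
 \sum_i\mu_i=\sum_j\nu_j=1.
\]
These are $n+2$ linear equations, so we may choose a nonnegative solution
with at most $n+2$ nonzero weights. By Cauchy--Schwarz,
$\sum\mu_i^2+\sum\nu_j^2\geq\frac1a+\frac1b$. Since the barycenters agree,
\begin{align*}
 \sum_{i,j}\mu_i\nu_j|f(x_i)-f(y_j)|^2
 &=\frac12\sum_{i,k}\mu_i\mu_k|f(x_i)-f(x_k)|^2
  +\frac12\sum_{j,k}\nu_j\nu_k|f(y_j)-f(y_k)|^2\\
 &\leq\frac{(\Delta+\gamma)^2}2\Bigl(2-\frac1a-\frac1b\Bigr)
 =\alpha_n^2(\Delta+\gamma)^2.
\end{align*}
Hence $L-2\gamma-\Delta\leq\alpha_n(\Delta+\gamma)$, and we let
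$\gamma\to0$. The last assertion follows from \eqref{eq:gh}, because a
correspondence between $\B^m$ and $\B^n$ contains the graph of a function
defined on $\Sp^n\subset\B^m$.
\end{proof}

\section{Cones and extension from the sphere to the ball}\label{sec:cone}

The synchronized join of \cite[Theorem~B]{KLM} uses one parameter in both
the source and the target, and it does not increase distortion. We need
the corresponding statement for a cone. Our function $F$ does not preserve
norms, so an angle condition is added.

\begin{proposition}[Synchronized cone]\label{prop:cone}
Let $\delta\geq1$, and let $F\colon S\to\B^n$ be any function with
$\dis(F)\leq\delta$. Suppose that
\begin{equation}\label{eq:angle}
 \ip{F(x)}{F(x)-F(x')}\geq0\qquad\text{whenever }|x-x'|>\delta.
\end{equation}
Then $\{(\sigma x,\sigma F(x)):x\in S,\ 0\leq\sigma\leq1\}$ has distortion
at most $\delta$.
\end{proposition}

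\begin{proof}
By homogeneity it suffices to compare $(x,F)$ with
$(\sigma x',\sigma F')$ for $0\leq\sigma\leq1$. We use
\[
 x-\sigma x'=\sigma(x-x')+(1-\sigma)x,\qquad
 F-\sigma F'=\sigma(F-F')+(1-\sigma)F.
\]
Since $\ip x{x-x'}\geq0$, we have $|x-\sigma x'|\geq\sigma|x-x'|$.
Therefore
\[
 |F-\sigma F'|\leq\sigma(|x-x'|+\delta)+1-\sigma\leq|x-\sigma x'|+\delta.
\]
Conversely, $|x-\sigma x'|\leq\sigma|x-x'|+1-\sigma$. This is at most
$\delta$ if $|x-x'|\leq\delta$. Otherwise \eqref{eq:angle} gives
$|F-\sigma F'|\geq\sigma|F-F'|$, and
\[
 |x-\sigma x'|\leq\sigma(|F-F'|+\delta)+1-\sigma
 \leq|F-\sigma F'|+\delta.\qedhere
\]
\end{proof}

\section{Comparison with earlier constructions}\label{sec:previous}

\noindent\emph{Space-filling maps.}
The upper bound in \eqref{eq:AS} comes from a continuous odd surjection of
the lower-dimensional ball onto the higher-dimensional one, following an
idea of \cite{LMS}. The resulting statement is the strict inequality
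$\dgh<1$.

\medskip
\noindent\emph{Cones over spherical correspondences.}
Kim, Lim and M\'emoli construct, for $n\geq2$, a correspondence between
$\Sp^n$ and $\Sp^{n-1}$ with geodesic distortion $\arccos(-1/n)$
\cite[Theorem~A]{KLM}. Vectors of lengths $\sigma,\sigma'$ at angle
$\theta$ are $|\sigma-\sigma'e^{i\theta}|$ apart. The cone over their
correspondence therefore gives
\[
 \dgh(\B^n,\B^{n+1})\leq\sin\Bigl(\frac12\arccos\frac{-1}n\Bigr)
 =\sqrt{\frac{n+1}{2n}}.
\]
This bound tends to $1/\sqrt2$, whereas the true limit is $\frac12$.

\medskip
\noindent\emph{Anchors and gains.}
Assigning the points of a hemisphere to the nearest vertex of a regular
simplex goes back to \cite{LMS}. From \cite{KLM} we take the form
``anchor plus gain times equatorial component'', with a gain that depends
on the latitude. The division into same-anchor and distinct-anchor
comparisons is also theirs, as is the swapped-anchor test used in
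Section~\ref{sec:strategy}. Lemma~\ref{lem:contraction} is modeled on their
common-anchor embedding.

\medskip
\noindent\emph{The two-gain correspondence.}
The pair of crossing simplices is the extremal example for
\cite[Theorem~1.2]{Dib}. Bounding a diameter through the norms of positive
and negative parts, as in Lemma~\ref{lem:diameter}, is a device from the
construction of bodies of constant width by Arman, Bondarenko, Nazarov,
Prymak and Radchenko \cite{ABNPR}. The new ingredients are the use of two
gains, the block anchors, which are chosen almost orthogonal to the point
they serve, and the return map.

\section{Geometry of the gains and the anchors}\label{sec:geometry}

\subsection{Elementary estimates for the displacement}

\begin{lemma}\label{lem:basic}
For $x,x'\in S$, the following hold.
\begin{enumerate}
\item $|g|\leq\frac7{10}$, \ $|g|^2\leq\frac7{10}\ip ug$, \ and
\ $4\ip ug-|g|^2\geq\frac72\lambda s^2$.
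\item $|g-g'|\leq|x-x'|$. If $s,s'\leq\frac12$, then $|g-g'|\leq|u-u'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G_k=\Lambda_ku_k$ with $\Lambda_k\in\{\lambda,\ell\}$. Since
$u\in W$, we have $\ip ug=\sum\Lambda_ku_k^2$, while
$|g|^2\leq\sum\Lambda_k^2u_k^2$. Part (i) follows from
$\lambda\leq\Lambda_k\leq\frac7{10}$ and
$4\Lambda_k-\Lambda_k^2\geq4\lambda-\lambda^2\geq\frac72\lambda$.

For (ii), assume $s'\leq s$, so that $|t|\leq|t'|$, and write
\[
 G-G'=\bigl[\lambda(u_+-u'_+)-\ell(u_--u'_-)\bigr]
 -(\ell-\ell')u'_-+(\lambda-\lambda')u'_+.
\]
The bracket has norm at most $\frac7{10}|u-u'|$, because
$y\mapsto\lambda y_+-\ell y_-$ is $\frac7{10}$-Lipschitz on $\R$. By
\eqref{eq:gains}, $(\ell-\ell')s'\leq\frac1{10}(s-s')$. Finally,
\[
 (\lambda-\lambda')s'\leq\tfrac12(|t'|^2-|t|^2)s'
 \leq s'|t'|\,|t-t'|\leq\tfrac12|t-t'|.
\]
Thus $|g-g'|\leq\frac45|u-u'|+\frac12|t-t'|\leq|x-x'|$. If
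$s\leq\frac12$, then $\lambda=\lambda'=0$ and the term in $t$ is absent.
\end{proof}

\begin{lemma}[Diameter bound]\label{lem:diameter}
If $s=s'$, then $|u-u'|\leq|g-g'|+0.994$.
\end{lemma}

\begin{proof}
Put $A:=1-\lambda$ and $B:=1-\ell$. Then $u-g=Pw$ with $w:=Au_+-Bu_-$, and
likewise $u'-g'=Pw'$. Inner products of nonnegative vectors are
nonnegative, so
$-\ip w{w'}\leq AB(|u_+||u'_-|+|u_-||u'_+|)$. By Cauchy--Schwarz,
\[
 |w-w'|^2\leq\bigl(A|u_+|+B|u'_-|\bigr)^2+\bigl(B|u_-|+A|u'_+|\bigr)^2
 \leq2s^2(A^2+B^2).
\]
By Lemma~\ref{lem:one}(i), this is at most $0.987<0.994^2$.
\end{proof}

\subsection{Estimates for nearly antipodal points}

\begin{lemma}[Quadratic inequality]\label{lem:quadratic}
If $\max\{s,s'\}\geq\frac12$, then
\[
 |g-g'|^2+\tfrac16|u+u'|^2\geq2\lambda^2+2\lambda'^2+10^{-3}.
\]
\end{lemma}

\begin{proof}
Assume $s\geq\frac12$, so that $\ell=\frac7{10}$. Expand
$|g-g'-\frac14(u-u')|^2\geq0$ and use $u-u'\in W$. This shows that the
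left-hand side is at least
\[
 Q:=\tfrac12\ip{G-G'}{u-u'}-\tfrac1{16}|u-u'|^2+\tfrac16|u+u'|^2.
\]
Let $Q_0$ be the same expression with $\ell'$ replaced by $\frac7{10}$.
The replacement matters only if $s'<10^{-3}$, so $|Q-Q_0|\leq10^{-3}$.
Apply Lemma~\ref{lem:two} to each pair of coordinates $(u_k,u'_k)$ and sum.
Since $\frac34s^2\geq2\lambda$ and $\frac34s'^2\geq2\lambda'$, we obtain
\[
 Q_0\geq\bigl(\tfrac34\lambda+\tfrac1{96}\bigr)s^2
 +\bigl(\tfrac34\lambda'+\tfrac1{96}\bigr)s'^2
 \geq2\lambda^2+2\lambda'^2+\tfrac1{384}.
\]
The lemma follows because $\frac1{384}>2\cdot10^{-3}$.
\end{proof}

The next lemma is the reason for the slow start of the gain $\ell$.

\begin{lemma}[Polar estimate]\label{lem:polar}
Suppose that $s,s'\leq\frac12$. Let $i$ maximize $u_i$ over $I$, and let
$j$ maximize $u'_j$ over $J$. For sufficiently large $n$,
\[
 (g_j-g'_j)+(g'_i-g_i)\leq\tfrac15\bigl(|u+u'|^2+|g-g'|^2\bigr).
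\]
\end{lemma}

\begin{proof}
Put $p:=|u+u'|$ and $\Delta:=|g-g'|$. Here $g=-\ell Pu_-$ and
$g'=-\ell'Pu'_-$. Since the coordinates of $u$ in $J$ sum to zero, we may
define
\[
 \mu:=\frac1b\sum_{k\in J}(u_k)_-=\frac1b\sum_{k\in J}(u_k)_+
 =\frac1{2b}\sum_{k\in J}|u_k|,
\]
and similarly $\mu'$. By Cauchy--Schwarz, $\mu'\leq b^{-1/2}$ and
\[
 |\mu-\mu'|\leq\frac1{2b}\sum_{k\in J}|u_k+u'_k|\leq\frac p{2\sqrt b}.
\]
The choice of $j$ gives $u'_j\geq\mu'\geq0$. Hence $g'_j=\ell'\mu'$ and
$(u_j)_-\geq(\mu'-p)_+$. Since $g_j=\ell(\mu-(u_j)_-)$,
\[
 g_j-g'_j\leq\ell(\mu-\mu')+(\ell-\ell')\mu'-\ell(\mu'-p)_+
 \leq\frac{\ell p}{2\sqrt b}+(\ell-\ell')_+\min\{p,\mu'\}.
\]
The same argument applies in $I$ with the two points exchanged. As
$a\geq b$, the left-hand side of the asserted inequality is at most
\begin{equation}\label{eq:polar}
 \frac{(\ell+\ell')p}{2\sqrt b}+|\ell-\ell'|\min\{p,b^{-1/2}\}.
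\end{equation}

This expression is symmetric, so assume $s\geq s'$. We have
$g(u)-g(-u)=\ell u$, and $|g(u')-g(-u)|\leq p$ by
Lemma~\ref{lem:basic}(ii). Therefore
\[
 \ell s\leq\Delta+p.
\]
Since $\ell=0$ for $s\leq\varepsilon$, it follows that
$\ell\leq(\Delta+p)/\varepsilon$. The first term of \eqref{eq:polar} is
thus at most $\varepsilon^{-1}b^{-1/2}(\Delta+p)^2$.

If $s\leq2\varepsilon$, then
$\ell-\ell'\leq\frac1{10}(s-s')\leq\frac1{10}p$, so the second term is at
most $\frac1{10}p^2$. If $s>2\varepsilon$, then
$\Delta+p\geq\ell s\geq\varepsilon^2/5$, so the second term is at most
$b^{-1/2}\leq25\varepsilon^{-4}b^{-1/2}(\Delta+p)^2$. In both cases
\eqref{eq:polar} is at most $(\frac1{10}+o(1))(p^2+\Delta^2)$.
\end{proof}

\subsection{The blocks and basic properties of the correspondence}

The blocks are supplied by a standard random coding argument.

\begin{lemma}\label{lem:blocks}
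For sufficiently large $n$, one can attach to each of the $K$ classes $q$
pairwise disjoint $M$-element subsets of $\{1,\dots,n+2\}$ so that subsets
attached to different classes share at most $2M/q$ elements.
\end{lemma}

\begin{proof}
Identify $Mq$ of the coordinates with $\{1,\dots,M\}\times\mathbb Z/q$. For
each class $C$, choose a word $w_C\in(\mathbb Z/q)^M$ uniformly and
independently. Attach to $C$ the graphs of the $q$ functions $w_C+c$,
$c\in\mathbb Z/q$; they are pairwise disjoint.

For $C\neq C'$ and fixed $c$, the number of positions where $w_C-w_{C'}=c$
is binomial with parameters $M$ and $1/q$. Hoeffding's inequality
\cite{Hoe} says that a binomial variable with $M$ trials exceeds its mean
by $\gamma M$ with probability at most $e^{-2\gamma^2M}$. Take
$\gamma=1/q$, and note that $2M/q^2\geq n/q^3\geq dq$. The probability that
the conclusion fails is at most $K^2q\,e^{-dq}$. This tends to zero,
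because $\log K=O(d)$ and $q\to\infty$.
\end{proof}

\begin{proposition}[Basic properties]\label{prop:basic}
Let $x\in S$, $\xi:=\xi(x)$, and $\zeta\in\Xi\setminus\{\xi\}$. Then:
\begin{enumerate}
\item $\ip\xi\zeta=o(1)$, \ $|\xi-\zeta|\leq\sqrt2$, \
$|\xi-P\xi|=o(1)$, \ and \ $|\zeta-P\zeta|=o(1)$;
\item $\ip{u_-}\xi=o(1)$, \ $\ip g\xi=o(1)$, \ and \
$\ip g\zeta\leq\lambda\ip{u_+}\zeta+o(1)$;
\item $\ip F\xi=1/\sqrt2+o(1)$ \ and \ $\ip F\zeta\leq\lambda+o(1)$;
\item $|F|^2=\frac12+|g|^2+o(1)$ \ and \ $\ip uF\geq\ip ug-o(1)$;
\item $|t-\frac1{10}t_\xi|\leq\frac9{10}|t|+\eta$.
\end{enumerate}
Moreover, $|F|<1$, and $\mathcal R_{n,d}$ is a correspondence between
$\B^{n+d}$ and $\B^n$.
\end{proposition}

\begin{proof}
The inner product of two distinct anchors lies between $0$ and
$\max\{2/q,M^{-1/2}\}$. The coordinates of any anchor sum to at most
$\sqrt M$, so its squared distance from $W$ is at most $M/b=O(1/q)$. This
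proves (i).

If $\xi$ is a block anchor, then \eqref{eq:fresh} gives
$\ip{u_\pm}\xi\leq q^{-1/2}$. If $\xi$ is a simplex anchor, then
$\lambda=0$, and $\ip{u_-}\xi=0$ because the largest entry of a zero-sum
vector is nonnegative. In both cases $\ip G\xi=o(1)$. Also
$\ip G\zeta\leq\lambda\ip{u_+}\zeta$. By (i), replacing $G$ by $g=PG$
changes these inner products by $o(1)$. This proves (ii). Parts (iii) and
(iv) follow from (i), (ii), and $r=1/\sqrt2+o(1)$.

For a block anchor, (v) follows from $|t-t_\xi|\leq\eta$. For a simplex
anchor, the left-hand side of (v) is $|t|-\frac1{10}\leq\frac9{10}|t|$.

Finally, (iv) and Lemma~\ref{lem:basic}(i) give $|F|^2\leq0.99+o(1)<1$.
Thus $\mathcal R_{n,d}\subseteq\B^{n+d}\times\B^n$. Its cone part projects
onto $\B^{n+d}$, and its return part projects onto $\B^n$.
\end{proof}

\section{Same-anchor and distinct-anchor comparisons}\label{sec:sphere}

This section verifies the hypotheses of Proposition~\ref{prop:cone}. Put
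$D:=|x-x'|$. Lemma~\ref{lem:basic}(ii) immediately gives
\begin{equation}\label{eq:upper}
 |F-F'|\leq|g-g'|+r|\xi-\xi'|\leq D+\delta_n\leq D+\delta.
\end{equation}
The inequality $|F-F'|\geq D-\delta$ is trivial for $D\leq\delta$. It
remains to prove that
\begin{equation}\label{eq:goal}
 D>\delta\quad\Longrightarrow\quad
 |F-F'|\geq D-\delta\ \text{ and }\ \ip F{F-F'}\geq0.
\end{equation}

\subsection{Pairs with the same anchor}

\begin{proposition}\label{prop:same}
Implication \eqref{eq:goal} holds when $\xi=\xi'$.
\end{proposition}

\begin{proof}
Each anchor belongs to only one class or polar cap. Since $D>1$, the two
points do not lie in a common cap, so they lie in a common class. Let $u''$
be the vector of norm $s$ in the direction of $u'$; if $u'=0$, take any
direction in $W$. Then $x'':=(u'',t)\in S$ and
$|x'-x''|=|(s'-s,t'-t)|\leq\eta$. Lemmas~\ref{lem:diameter}
and~\ref{lem:basic}(ii) give
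\[
 D\leq|u-u''|+\eta\leq|g-g'|+0.994+2\eta\leq|F-F'|+0.995.
\]
This proves the first inequality and shows that $|F-F'|>0.005$. The labels
of $x$ and $x'$ differ by at most $\eta$, so
Proposition~\ref{prop:basic}(iv) gives
\[
 2\ip F{F-F'}=|F-F'|^2+|F|^2-|F'|^2\geq0.005^2-\eta-o(1)>0.\qedhere
\]
\end{proof}

\subsection{Pairs with distinct anchors}

\begin{proposition}\label{prop:distinct}
Implication \eqref{eq:goal} holds when $\xi\neq\xi'$.
\end{proposition}

\begin{proof}
\emph{The angle condition.}
By Proposition~\ref{prop:basic}(iii) and $\lambda'\leq\frac38$,
\[
 |F-\tfrac12F'|\geq\ip{F-\tfrac12F'}\xi
 \geq\tfrac1{\sqrt2}-\tfrac3{16}-o(1)>\tfrac12>\tfrac12|F'|.
\]
Hence $\ip F{F-F'}=|F-\frac12F'|^2-\frac14|F'|^2>0$.

\smallskip
\noindent\emph{Reduction of the distance inequality.}
Taking the inner product of $F-F'$ with $\xi-\xi'$ and using
Proposition~\ref{prop:basic}(i) and (iii), we get
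\begin{equation}\label{eq:separation}
 |F-F'|\geq1-\frac{\lambda+\lambda'}{\sqrt2}-o(1)>0.45.
\end{equation}
We may therefore assume $D\geq1.45$. Put $p:=|u+u'|$. Then
$4-D^2=|x+x'|^2\geq p^2$. Since $2/3.45<7/12$ and $\delta_n\to1$,
\[
 (2-\delta_n)^2-(D-\delta_n)^2
 =(4-D^2)\Bigl(1-\frac{2\delta_n}{2+D}\Bigr)\geq\frac5{12}p^2.
\]
Thus $|F-F'|\geq D-\delta_n\geq D-\delta$ whenever
\begin{equation}\label{eq:reduced}
 |F-F'|^2+\tfrac5{12}p^2\geq(2-\delta_n)^2.
\end{equation}
Because $g-g'\in W$, we have the expansion
\begin{equation}\label{eq:expansion}
 |F-F'|^2=|g-g'|^2+r^2|P\xi-P\xi'|^2+2r\ip{g-g'}{\xi-\xi'}.
\end{equation}

\smallskip
\noindent\emph{The case $\max\{s,s'\}>\frac12$.}
The middle term of \eqref{eq:expansion} is $1+o(1)$. Put $w:=(u+u')_+$, so
that $|w|\leq p$ and $u_+\leq w+u'_-$ coordinatewise.
Proposition~\ref{prop:basic}(ii), applied at both points, gives
$\ip g{\xi'}\leq\lambda\ip w{\xi'}+o(1)$. Symmetrically,
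$\ip{g'}\xi\leq\lambda'\ip w\xi+o(1)$. The last term of
\eqref{eq:expansion} is therefore at least
\begin{align*}
 -\sqrt2\,\ip w{\lambda\xi'+\lambda'\xi}-o(1)
 &\geq-p\sqrt{2\lambda^2+2\lambda'^2}-o(1)\\
 &\geq-\tfrac14p^2-2\lambda^2-2\lambda'^2-o(1).
\end{align*}
Since $\frac5{12}=\frac14+\frac16$, Lemma~\ref{lem:quadratic} shows that
the left-hand side of \eqref{eq:reduced} is at least $1+10^{-3}-o(1)$. Its
right-hand side is less than $1$.

\smallskip
\noindent\emph{The case $s,s'\leq\frac12$.}
Here $\lambda=\lambda'=0$. In the asymptotic setting,
\eqref{eq:separation} already gives
$|F-F'|\geq1-o(1)\geq2-\delta\geq D-\delta$.

In the exact setting, the two points lie in opposite polar caps because
$D>1$. By symmetry, assume $\xi=e_i$ and $\xi'=e_j$ with $i\in I$ and
$j\in J$. By \eqref{eq:cross} and \eqref{eq:pole}, the middle term of
\eqref{eq:expansion} is exactly $(2-\delta_n)^2$. By Lemma~\ref{lem:polar}
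and $r\leq1$, the last term is at least $-\frac25(p^2+|g-g'|^2)$. Since
$\frac25<\frac5{12}$, inequality \eqref{eq:reduced} follows.
\end{proof}

\section{Comparisons involving the return map}\label{sec:return}

\begin{proposition}\label{prop:return}
Two pairs of $\mathcal R_{n,d}$, at least one of which belongs to the
return part, have defect at most $1$.
\end{proposition}

We prove the proposition after two lemmas, one for each sign of the
difference of distances.

\begin{lemma}\label{lem:return}
For $z\in\B^n$, $x\in S$, and $0\leq\sigma\leq1$,
\[
 |h(z)-\sigma x|\leq|z-\sigma F(x)|+1.
\]
\end{lemma}

\begin{proof}
Put $E:=|z-\sigma F|$ and $\xi:=\xi(x)$. By
Proposition~\ref{prop:basic}(iv) and Lemma~\ref{lem:basic}(i),
\begin{equation}\label{eq:horizontal}
 |\tfrac12F-u|^2=s^2-\ip uF+\tfrac14|F|^2
 \leq s^2+\tfrac18-\tfrac78\lambda s^2+o(1).
\end{equation}

Suppose first that $\xi_z=\xi$. Then
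\[
 |h(z)-\sigma x|\leq\tfrac12E+
 \bigl|\bigl(\sigma(\tfrac12F-u),\ \tfrac1{10}t_\xi-\sigma t\bigr)\bigr|.
\]
The last norm is convex in $\sigma$, and it is at most $\frac1{10}$ at
$\sigma=0$. By \eqref{eq:horizontal} and Proposition~\ref{prop:basic}(v),
its square at $\sigma=1$ is at most
\[
 1+\tfrac18-\bigl(0.19|t|^2+\tfrac78\lambda s^2\bigr)+2\eta+o(1).
\]
This is less than $1$ by Lemma~\ref{lem:one}(ii), which settles the first
case.

Suppose now that $\xi_z\neq\xi$. Since $\ip z{\xi-\xi_z}\leq0$,
Proposition~\ref{prop:basic}(iii) gives
\[
 \sqrt2\,E\geq\ip{\sigma F-z}{\xi-\xi_z}
 \geq\sigma\bigl(\tfrac1{\sqrt2}-\tfrac38-o(1)\bigr),
\]
so $E\geq0.23\sigma$. Write
\[
 h(z)-\sigma x=\sigma\bigl(\tfrac12F-u,\,-t\bigr)
 +\bigl(\tfrac12(z-\sigma F),\,\tfrac1{10}t_{\xi_z}\bigr).
\]
By \eqref{eq:horizontal}, the first summand has norm at most
$\sigma\sqrt{9/8+o(1)}\leq1.07\sigma$. The second has norm at most
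$\sqrt{E^2/4+0.01}$. Since $\sqrt{E^2/4+0.01}-E$ decreases with $E$,
\[
 |h(z)-\sigma x|-E\leq0.84\sigma+\sqrt{(0.115\sigma)^2+0.01}
 \leq0.84+0.153<1.\qedhere
\]
\end{proof}

\begin{lemma}[A linear contraction through each pair]\label{lem:contraction}
For every $x\in S$, there is a linear map $A_x\colon W\oplus\R^d\to W$ of
norm at most $1$ such that
\[
 A_xx=F(x)\qquad\text{and}\qquad
 |z-A_x(\tfrac12z,0)|\leq\tfrac9{10}|z|\quad\text{for all }z\in W.
\]
\end{lemma}

\begin{proof}
Choose a two-dimensional subspace of $W$ containing $u$ and $F$. Identify
it isometrically with $\mathbb C$ so that $u$ is the real number $s$, and
let $\phi\in\mathbb C$ represent $F$. Write $t=\tau\hat t$, where
$\tau=|t|$ and $\hat t$ is a unit vector. Put
\[
 \rho:=\sqrt{1-|\phi|^2},\qquad
 \nu:=\frac{2-s\phi}{|2-s\phi|},\qquad
 \omega:=s\phi+\tau\rho\nu,\qquad
 \beta:=\tau\phi-s\rho\nu.
\]
Since $s^2+\tau^2=1$, we have $|\omega|^2+|\beta|^2=1$ and
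$s\omega+\tau\beta=\phi$. Decompose $z\in W$ as $z_1+z_2$, with
$z_1\in\mathbb C$ and $z_2\perp\mathbb C$, and define
\[
 A_x(z,y):=\omega z_1+\beta\ip y{\hat t}+z_2.
\]
Then $A_xx=F$, and $A_x$ has norm at most $1$ by Cauchy--Schwarz. Moreover,
\[
 z-A_x(\tfrac12z,0)=\tfrac12(2-\omega)z_1+\tfrac12z_2,\qquad
 |2-\omega|=|2-s\phi|-\tau\rho.
\]
It remains to prove $|2-s\phi|\leq1.8+\tau\rho$.

Put $\Psi:=4\ip ug-|g|^2-\frac12s^2$. By
Proposition~\ref{prop:basic}(iv),
\[
 |2-s\phi|^2=4-4\ip uF+s^2|F|^2\leq4-\Psi+o(1).
\]
As $4-1.8^2=0.76$, it suffices to show that
\begin{equation}\label{eq:Psi}
 \Psi+3.6\,\tau\rho+\tau^2\rho^2\geq0.77.
\end{equation}
If $|g|^2\geq0.27$, then Lemma~\ref{lem:basic}(i) gives
$\Psi\geq\frac{33}7|g|^2-\frac12>0.77$. Otherwise
$\rho^2\geq0.23-o(1)$, so $3.6\rho\geq1.7$ and $\rho^2\geq0.22$. In this
case we use $\Psi\geq(\frac72\lambda-\frac12)s^2$, again from
Lemma~\ref{lem:basic}(i), and \eqref{eq:Psi} follows from
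Lemma~\ref{lem:one}(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:return}]
For two return pairs, the claim follows from $|z-z'|\leq2$ and
\[
 \tfrac12|z-z'|\leq|h(z)-h(z')|\leq\tfrac12|z-z'|+\tfrac15.
\]
For a return pair and a cone pair, one inequality is
Lemma~\ref{lem:return}. For the other, Lemma~\ref{lem:contraction} gives
\[
 |z-\sigma F(x)|
 \leq|z-A_x(\tfrac12z,0)|+|(\tfrac12z,0)-h(z)|+|h(z)-\sigma x|
 \leq\tfrac9{10}+\tfrac1{10}+|h(z)-\sigma x|.\qedhere
\]
\end{proof}

\section{Remaining cases and proofs of the main theorems}
\label{sec:assembly}

\subsection{The disk and the interval}

\begin{proposition}\label{prop:one}
There is a correspondence between $\B^2$ and $\B^1$ with distortion at most
$\delta_1=\frac43$.
\end{proposition}

\begin{proof}
Put $N:=(0,1)$ and $\varrho(x):=\max\{|x-N|,\frac43\}$. For
$x=(u,t)\in\B^2$, define $f(x):=2-\varrho(x)$ if $u\geq0$, and
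$f(x):=\varrho(x)-2$ if $u<0$. The image of $f$ is $[-\frac23,\frac23]$.
To prove $\dis(f)\leq\frac43$, we therefore only need
\begin{equation}\label{eq:disk}
 |x-x'|\leq|f(x)-f(x')|+\tfrac43.
\end{equation}

\emph{Opposite halves.}
Here $|f(x)-f(x')|=4-\varrho(x)-\varrho(x')$. If one of the two values of
$\varrho$ is $\frac43$, this is at least $\frac23$, which suffices.
Otherwise \eqref{eq:disk} says that the triangle $Nxx'$ has perimeter at
most $\frac{16}3$. A triangle in the unit disk has perimeter at most
$3\sqrt3<\frac{16}3$.

\emph{The same half.}
Consider two points $y,y'$ of one closed half-disk, at distances $R,R'$
from $N$. Let $\theta\leq\theta'$ be their angles at $N$, measured from the
vertical diameter. Then $R'\leq2\cos\theta'\leq2\cos(\theta'-\theta)$, and
the cosine rule gives
\[
 |y-y'|^2\leq R^2+(1-R)R'^2.
\]
If $R=R'$, the right-hand side is $R^2(2-R)\leq\frac{32}{27}$. If
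$R,R'\leq\frac43$, it is at most $R^2$ when $R\geq1$, and at most
$R+(1-R)R'^2$ when $R\leq1$. In each of these cases $|y-y'|\leq\frac43$.
Now assume $\varrho(x)\geq\varrho(x')$, and move $x$ toward $N$ through the
distance $\varrho(x)-\varrho(x')=|f(x)-f(x')|$. The new point and $x'$ fall
under one of these cases, which proves \eqref{eq:disk}.

\emph{The ends of the interval.}
Put $x_0:=(\frac13,0)$, so that $f(\pm x_0)=\pm\frac23$. Add to the graph
of $f$ the pairs $\pm(x_0,z)$ with $\frac23\leq z\leq1$. The result is a
correspondence, and two added pairs have defect at most
$2-\frac23=\frac43$. For an added pair $(x_0,z)$ and any $x=(u,t)$,
\[
 z-f(x)\geq f(x_0)-f(x)\geq|x_0-x|-\tfrac43.
\]
Also $z-f(x)\leq1$ if $u\geq0$, and
$z-f(x)\leq\frac53\leq|x_0-x|+\frac43$ if $u<0$. The pairs $(-x_0,-z)$ are
handled in the same way.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:gap}}

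\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:gap}]
Let $n$ be sufficiently large, in either setting. By
Proposition~\ref{prop:basic}, $\mathcal R_{n,d}$ is a correspondence. By
\eqref{eq:upper} and Propositions~\ref{prop:same} and~\ref{prop:distinct},
the function $F$ satisfies the hypotheses of Proposition~\ref{prop:cone}.
The cone part therefore has distortion at most $\delta$.
Proposition~\ref{prop:return} bounds all other defects by $1<\delta$.
Together with Proposition~\ref{prop:lower}, this gives
\[
 \frac{\delta_n}2\leq\dgh(\B^n,\B^{n+d})
 \leq\frac12\dis(\mathcal R_{n,d})\leq\frac\delta2.
\]
In the exact setting $\delta=\delta_n$, which proves
Theorem~\ref{thm:main} for large $n$. The case $n=1$ follows from
Propositions~\ref{prop:lower} and~\ref{prop:one}. In the asymptotic
setting $\delta_n\to1$ and $\delta>1$ is arbitrary, which proves
Theorem~\ref{thm:gap}.
\end{proof}

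\subsection{Proof of Theorem~\ref{thm:geodesic}}

Geodesic distance decreases to first order when an antipodal pair is
perturbed, whereas Euclidean distance decreases only to second order. For
this reason the simplex anchors and one constant gain are enough here.

\begin{proof}[Proof of Theorem~\ref{thm:geodesic}]
The lower bound is Proposition~\ref{prop:lower}. Let $n\geq1$ be arbitrary,
and put $\Delta:=\pi/(1+\alpha_n)>\frac\pi2$ and
$v_k:=(\Delta/\sqrt2)Pe_k$. For $x=(u,t)\in\Sp^n\subset W\oplus\R$, choose
$k$ maximizing $u_k$ over $I$ if $t\geq0$, and over $J$ if $t<0$. Define
\[
 v(x):=v_k,\qquad f(x):=u+v(x).
\]
Note that $\ip uv\geq0$. Let $\theta$ be the geodesic distance from $x$ to
$x'$. Clearly $|f-f'|\leq\theta+\Delta$. We show that
$|f-f'|\geq\theta-\Delta$.

Suppose that both indices lie in $I$, or both in $J$. Then
$\ip{u-u'}{v-v'}\geq0$, so $|f-f'|\geq|u-u'|$. We may assume
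$\theta=\frac\pi2+\varphi$ with $0\leq\varphi\leq\frac\pi2$. Since
$|t-t'|\leq1$,
\[
 |u-u'|^2\geq|x-x'|^2-1=1+2\sin\varphi\geq\varphi^2.
\]
The last inequality holds because the difference is concave in $\varphi$
and positive at both endpoints. Hence
$|f-f'|\geq\theta-\frac\pi2\geq\theta-\Delta$.

Otherwise $v\perp v'$, and \eqref{eq:cross} gives
$|v\pm v'|=\alpha_n\Delta=\pi-\Delta$. Moreover,
\[
 \ip{u-u'}{v-v'}=2\ip uv+2\ip{u'}{v'}-\ip{u+u'}{v+v'}
 \geq-(\pi-\Delta)|u+u'|.
\]
Project $f-f'$ onto the direction of $v-v'$. Since
$|u+u'|\leq|x+x'|\leq\pi-\theta$, we obtain
\[
 |f-f'|\geq\pi-\Delta-|u+u'|\geq\theta-\Delta.\qedhere
\]
\end{proof}

\appendix
\section{Scalar inequalities for the gains}\label{app:scalar}

\begin{lemma}\label{lem:one}
For $0\leq s\leq1$, put $\tau:=\sqrt{1-s^2}$, $\lambda:=\lambda(s)$, and
$\ell:=\ell(s)$. Then:
\begin{enumerate}
\item $2s^2\bigl((1-\lambda)^2+(1-\ell)^2\bigr)\leq0.987$;
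\item $0.19\tau^2+\frac78\lambda s^2\geq0.13$;
\item $(\frac72\lambda-\frac12)s^2+1.7\tau+0.22\tau^2\geq0.77$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y:=s^2$.

(i) The left-hand side is at most $4\cdot10^{-6}$ for $s\leq10^{-3}$, and
at most $0.545$ for $10^{-3}\leq s\leq\frac12$. For $s\geq\frac12$,
\[
 y(1-\lambda)^2=y\bigl(\tfrac98-\tfrac y2\bigr)^2
 =\tfrac{27}{64}-\tfrac14\bigl(y-\tfrac34\bigr)^2(3-y)
 \leq\tfrac{27}{64}-\tfrac12\bigl(y-\tfrac34\bigr)^2.
\]
With $w:=y-\frac34$, the left-hand side of (i) is therefore at most
\[
 \tfrac{27}{32}+0.135+0.18w-w^2\leq\tfrac{27}{32}+0.135+0.0081=0.98685.
\]

(ii) For $y\leq\frac14$, the left-hand side is at least $0.1425$. For
$y=\frac14+w$ with $w\geq0$, it equals
\[
 0.1425-0.080625\,w+\tfrac7{16}w^2\geq0.1425-\tfrac47(0.080625)^2>0.138.
\]

(iii) If $\tau\leq\frac12$, then $\lambda=\frac38-\frac12\tau^2$, and the
first term equals
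\[
 \bigl(\tfrac{13}{16}-\tfrac74\tau^2\bigr)(1-\tau^2)
 \geq\tfrac{13}{16}-\tfrac{41}{16}\tau^2\geq0.81-1.3\tau,
\]
which suffices. If $\tau\geq\frac12$, the last two terms sum to at least
$0.905$, and the first term is at least $-0.13$. Indeed, it equals $-y/2$
for $y\leq\frac14$, and it equals
$\frac74y^2-\frac{15}{16}y\geq-\frac{225}{1792}$ for $y\geq\frac14$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\lambda,\lambda'\in[0,\frac38]$ and $y,y'\in\R$. Put
$\Lambda:=\lambda$ if $y\geq0$ and $\Lambda:=\frac7{10}$ if $y<0$. Define
$\Lambda'$ from $\lambda'$ and $y'$ in the same way. Then
\[
 \tfrac12(\Lambda y-\Lambda'y')(y-y')-\tfrac1{16}(y-y')^2+\tfrac16(y+y')^2
 \geq\bigl(\tfrac34\lambda+\tfrac1{96}\bigr)y^2
 +\bigl(\tfrac34\lambda'+\tfrac1{96}\bigr)y'^2.
\]
\end{lemma}

\begin{proof}
The difference of the two sides is $c\,y^2+c'y'^2+c_0\,yy'$, where
\[
 c=\frac\Lambda2-\frac{3\lambda}4+\frac3{32},\qquad
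 c'=\frac{\Lambda'}2-\frac{3\lambda'}4+\frac3{32},\qquad
 c_0=\frac{11}{24}-\frac{\Lambda+\Lambda'}2.
\]
If $y\geq0$, then $c=\frac3{32}-\frac\lambda4\in[0,\frac3{32}]$. If $y<0$,
then $c\geq\frac{13}{80}>\frac3{32}$. The same holds for $c'$.

If $y,y'\geq0$, then $c_0>0$ and every term is nonnegative. If $y,y'<0$,
then $c_0>-\frac14$, and the difference is at least $\frac18(y-y')^2$. In
the remaining case we may assume $y\geq0>y'$. Then $c'\geq c$ and
$c_0=\frac{13}{120}-\frac\lambda2\leq2c$. Since $yy'\leq0$, the difference
is at least $c(y+y')^2\geq0$.
\end{proof}

\end{document}
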